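\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\Equiv}{\textsc{Equiv}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Span}{span}

\title{Active learning of regular functions\\ without origin information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Streaming transducers are automata that assemble their output in finitely many
registers. Over words they compute exactly the regular functions. We prove that,
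for every fixed $k$, the functions of deterministic $k$-register transducers can
be learned in polynomial time from membership and equivalence queries. The
learner is told nothing about how an output was produced, and its hypotheses are
functional nondeterministic transducers with $k$ registers. Outputs may lie in
any trace monoid, and in some monoids without greatest common divisors. We also
prove that the nondeterminism of the hypotheses cannot simply be dropped: for
$k=8$, a learner that only proposes deterministic $k$-register transducers needs
exponentially many queries.
\end{abstract}

\section{Introduction}

A (copyless) \emph{streaming transducer} reads its input from left to right and
keeps fragments of its output in registers. At each step it may concatenate
registers with one another and with constants, but may not duplicate them. These
machines were introduced for the verification of list-processing programs
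\cite{AC11}. They compute the \emph{regular functions}, which are also the
functions of deterministic two-way transducers and of monadic second-order
transductions \cite{EH01,AC10}. A subsequential transducer is the special case
with a single register that only grows to the right.

We ask whether an unknown streaming transducer can be recovered efficiently from
its input--output behavior.

\paragraph*{Active learning of transducers.}
In Angluin's model \cite{Ang87}, a learner has two ways of questioning an oracle
about a target function $L$:
\begin{itemize}
\item a \emph{membership query} $\Eval(w)$ returns $L(w)$;
\item an \emph{equivalence query} $\Equiv(\H)$ ends the interaction if the
  transducer $\H$ recognizes $L$, and otherwise returns a word on which they
  differ.
\end{itemize}
Vilar \cite{Vil96} learned subsequential transducers in this model. Colcombet,
Petri\c{s}an and Stabile \cite{CPS21} recast his algorithm categorically, and
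Aristote \cite{Ari25}, whose work is our starting point, extended it to output
monoids with suitable cancellativity, noetherianity and greatest common divisors.
All these algorithms converge to a canonical minimal transducer.

Less is known about more expressive machines. Rational functions have been
learned passively from characteristic samples \cite{BLN12}, and so has a class of
inversion transduction grammars \cite{Cla11}. Bianchini and Puppis \cite{BP26}
give criteria for minimal streaming transducers to exist, and apply them to
outputs that are terms. For regular word functions no canonical device is known
(see the discussion in \cite{BLSY26}). Boja\'nczyk \cite{Boj14} obtains one, and
with it a polynomial learning algorithm, by changing the semantics: his oracle
reveals the \emph{origin} of every output letter, that is, the input position
responsible for it. To the best of our knowledge, no polynomial-time algorithm
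with transducer hypotheses was known under the ordinary semantics, even for two
registers.

\paragraph*{Learning without a minimal transducer.}
Consider the transducer with one state and one register $X$, initially empty, that
performs $X := \alpha X\alpha$ on the letter $a$ and $X := \beta X\beta$ on the
letter $b$, and finally outputs $X$. For every prefix $u$, the outputs $L(ua)$ and
$L(ub)$ have no common prefix. An algorithm based on left divisors thus factors
nothing out and sees a new state in every $u$. Moreover, the answer
$L(ab)=\beta\alpha\alpha\beta$ does not say what the register holds after $ab$. It
holds $\beta\alpha\alpha\beta$ in our transducer, but $\alpha\alpha$ in an
equivalent one that works with a delay of one letter.

One can avoid registers altogether. Once output words are encoded as matrices, a
regular function becomes the function of a weighted automaton over $\Q$ (see
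\cite{SMK18,BLSY26} for such encodings), and weighted automata are learnable
\cite{BV96,BBBKV00}. But this never produces a transducer. The intermediate
hypotheses may not even take their values among the codes of words, so they cannot
be submitted to an oracle that expects transducers.

We use the weighted automaton only as a consistency check. A \emph{guess} is a
prefix together with possible register contents, such as $(ab,\alpha\alpha)$.
Every small set of guesses becomes a state of the hypothesis, and every transition
that agrees with the weighted automaton is included. Wrong guesses then do no
harm, because all accepting runs on a word give the same output.

The main difficulty is to make sure that accepting runs exist. After a
counter-example, the known prefixes must be extended by its infixes. The learner
cannot tell which prefixes need this, and extending all of them in every round
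makes their number grow exponentially. We prove that it is enough to concatenate a
bounded number of infixes of counter-examples, with a bound that does not depend
on the number of states.

Several ingredients come from earlier work. The observation table is that of
\cite{BV96,BBBKV00}. Taking small sets of observations as states is a standard idea
of distributional learning \cite{CY14}. Shortening a path by exchanging its
segments for known ones is how test sets for context-free languages are built
\cite{KPR95}, and such test sets have been used to synthesize tree-to-string
functions \cite{MHK17}. The descent on ranks in Lemma~\ref{lem:exchange} is a
familiar Ramsey argument for finite monoids (see \cite{Jec21}).

\paragraph*{Structure and contributions.}
Section~\ref{sec:transducers} defines the monoids and transducers we work with,
and Section~\ref{sec:exchange} proves the bound on the number of infixes.
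Section~\ref{sec:learning} gives the algorithm and Section~\ref{sec:lower} the
lower bound. The contributions are the following.
\begin{itemize}
\item For every fixed $k$, deterministic $k$-register transducers are learned in
  polynomial time, with $O(n^2)$ equivalence queries for a target with $n$ states
  (Theorem~\ref{thm:main}). Every hypothesis is a functional transducer with $k$
  registers.
\item This holds for free monoids, for all trace monoids, and for all finitely
  generated submonoids of free monoids. The latter may lack greatest common
  divisors, in which case the framework of \cite{Ari25} does not apply even to
  subsequential transducers.
\item With deterministic $k$-register hypotheses, the same problem needs
  $2^{\Omega(n)}$ queries for $k=8$ and has no polynomial-time algorithm
  (Theorem~\ref{thm:lower}). No complexity assumption is used. In particular, no
  choice of canonical form within this class can lead to a polynomial algorithm
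  that proposes only canonical machines.
\end{itemize}

\section{Streaming transducers with outputs in a monoid}
\label{sec:transducers}

Throughout, $A$ is a finite input alphabet with empty word $e$, and $M$ is a
finitely generated monoid with unit $\varepsilon$. Algorithms handle elements of
$M$ as words over the generators. We write $\bot$ for an undefined value and
$[k]=\{1,\dots,k\}$, where $k\ge1$.

\subsection{Monoids}

An element $\nu$ is a \emph{factor} of $\mu$ if $\mu=\lambda\nu\lambda'$ for some
$\lambda,\lambda'\in M$.

\begin{defi}[tame monoid]
The monoid $M$ is \emph{tame} if
\begin{itemize}
\item there is an injective morphism $\rho\colon M\to \mathrm{GL}_\delta(\Q)$ for
  some $\delta$;
\item some polynomial-time algorithm, given $\mu\in M$, outputs a list of elements
  of $M$ that contains every factor of $\mu$.
\end{itemize}
\end{defi}

After adding a $1\times1$ diagonal block, we may assume that the top-left entry of
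every $\rho(\mu)$ is $1$. We let $E$ be the linear span of $\rho(M)$, which is an
algebra, and put $d=\dim E$. Setting $\rho(\bot)=0$ keeps $\rho$ injective.

\begin{exa}
The free monoid on $\alpha_1,\dots,\alpha_b$ is tame, with $d\le3$. Send $\alpha_i$
to $\left(\begin{smallmatrix}b+1&0\\ i&1\end{smallmatrix}\right)$. The bottom-left
entry of a product then spells the word in base $b+1$. The factors of a word are
its infixes.

Every trace monoid over a finite alphabet $\Sigma$ is tame. A trace is determined
by its projections on single letters and on pairs of non-commuting letters
\cite{CP85}, so the monoid embeds in a product of free monoids. Each factor of the
trace of a word $z$ is obtained from $z$ by keeping, for each letter, an interval
of its occurrences. This leaves at most $(|z|+1)^{2|\Sigma|}$ candidates.

A finitely generated submonoid of a free monoid is tame: restrict $\rho$, and find
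the infixes that lie in the submonoid by dynamic programming. An example is
$\{\alpha^2,\alpha^3\}^*$, where $\alpha^5$ and $\alpha^6$ have no greatest common
divisor. Infinite groups, which \cite{Ari25} covers, are not tame.
\end{exa}

From now on $M$ is a fixed tame monoid.

\subsection{Transducers}

\begin{defi}[pattern, update, flow]
A \emph{pattern} is an expression $p=\mu_0X_{i_1}\mu_1\cdots X_{i_r}\mu_r$ with
$r\ge0$, \emph{constants} $\mu_j\in M$ and distinct indices $i_j\in[k]$. An
\emph{update} $\sigma$ is a tuple of patterns $\sigma[1],\dots,\sigma[k]$ in which
each variable occurs at most once in total. For a \emph{valuation} $x\in M^k$,
substitution gives $p(x)\in M$ and $\sigma(x)\in M^k$.

The \emph{flow} of $\sigma$ is the partial map from $[k]$ to $[k]$ that sends $i$
to $j$ when $X_i$ occurs in $\sigma[j]$. The \emph{rank} of $\sigma$ is the size of
the image of its flow.
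\end{defi}

Updates compose by substitution, and the flow of a composite is the composite of
the flows.

\begin{defi}[transducer]
A \emph{$k$-register transducer} consists of finite sets of states, of initial
pairs $(s,x)$ with $x\in M^k$, of transitions $(s,a,\sigma,s')$ with $a\in A$ and
$\sigma$ an update, and of final pairs $(s,p)$ with $p$ a pattern. A \emph{run} on
$w$ starts from an initial pair, follows transitions that spell $w$, and applies
their updates. If it ends in $s$ with valuation $x$ and $(s,p)$ is final, it is
\emph{accepting} with output $p(x)$.

The transducer is \emph{functional} if no word has two different outputs. It then
\emph{recognizes} a function $L\colon A^*\to M\sqcup\{\bot\}$. It is
\emph{deterministic} if it has one initial pair, one transition for each state and
letter, and at most one final pair for each state.
\end{defi}

Over a free monoid, functional transducers can be effectively determinized at the
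cost of more states and registers \cite{AD11}. They therefore recognize exactly
the regular functions.

Given a deterministic transducer, we write $s(u)$ and $x(u)$ for its state and
valuation after reading $u$. Reading $z$ from a state $s$ performs a composite
update $\sigma_{s,z}$. If the state so reached has a final pattern, substituting
$\sigma_{s,z}$ into it gives a pattern $p_{s,z}$. Thus
\[ L(uz)=p_{s(u),z}(x(u)), \]
and $L(uz)=\bot$ when $p_{s(u),z}$ is undefined.

\subsection{Linearization}

For $x\in M^r$, let $\varphi(x)=\rho(x_1)\otimes\cdots\otimes\rho(x_r)$. This is a
non-zero vector of $E^{\otimes r}$ (the number $1$ if $r=0$). We put
\[ D=d^k=\dim E^{\otimes k}. \]

\begin{lem}
\label{lem:linear}
Let $p_1,\dots,p_{r'}$ be patterns over $X_1,\dots,X_r$ in which each variable
occurs at most once in total. There is a linear map that sends $\varphi(x)$ to
$\varphi(p_1(x),\dots,p_{r'}(x))$ for all $x\in M^r$.
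\end{lem}
\begin{proof}
Given $Y_1,\dots,Y_r\in E$, evaluate each pattern in $E$, with $Y_i$ in place of
$X_i$ and $\rho(\mu)$ in place of each constant $\mu$. Take the tensor product of
the results, and multiply it by the top-left entry of each unused $Y_i$. Every
$Y_i$ now occurs exactly once, so this expression is multilinear and defines a
linear map on $E^{\otimes r}$. It has the required value at $\varphi(x)$.
\end{proof}

In particular, fix a state $s$ of a deterministic transducer and a word $z$. Among
the words $u$ with $s(u)=s$, both $\varphi(x(uz))$ and $\rho(L(uz))$ are linear
functions of $\varphi(x(u))$.

\section{Spanning register contents with few infixes}
\label{sec:exchange}

We first show that the effect of a long sequence of updates is a linear
combination of the effects of modified sequences
(Section~\ref{sec:exchange:updates}). We then apply this to runs
(Section~\ref{sec:exchange:runs}). Put
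\[ g=(2D+1)^{k+1}. \]

\subsection{Exchanging updates}
\label{sec:exchange:updates}

\begin{lem}
\label{lem:invertible}
Let $G_1,G_1',\dots,G_D,G_D'$ be invertible linear maps on a space of dimension at
most $D$, and let $y$ be a non-zero vector. Then $G_D\cdots G_1y$ is a linear
combination of the vectors obtained from this expression by replacing one or more
of the $G_j$ with the corresponding $G_j'$.
\end{lem}
\begin{proof}
Let $y_j=G_j\cdots G_1y$. Let $Z_j$ be the span of the vectors obtained from this
expression by at least one replacement, and let $Y_j=Z_j+\Q y_j$. Then
$Z_j=G_jZ_{j-1}+G_j'Y_{j-1}$. Hence $y_{j-1}\in Z_{j-1}$ implies $y_j\in Z_j$, and
$\dim Z_j\ge\dim Y_{j-1}$. If $y_D\notin Z_D$, we therefore have $y_j\notin Z_j$ and
$\dim Y_j\ge\dim Y_{j-1}+1$ for all $j\ge1$. As $\dim Y_0=1$, this gives
$\dim Y_D>D$, a contradiction.
\end{proof}

Updates erase and merge registers, so their linear maps need not be invertible.
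The next proof finds a stretch on which they behave as if they were.

\begin{lem}[exchange]
\label{lem:exchange}
Let $\sigma_1,\sigma_1',\dots,\sigma_g,\sigma_g'$ be updates such that $\sigma_i$
and $\sigma_i'$ have the same flow for each $i$, and let $x\in M^k$. For
$J\subseteq[g]$, let $x^J$ be obtained from $x$ by applying, for $i=1,\dots,g$ in
turn, $\sigma_i'$ if $i\in J$ and $\sigma_i$ otherwise. Then
\[ \varphi(x^\varnothing)\in\Span\{\varphi(x^J)\mid J\ne\varnothing\}. \]
\end{lem}
\begin{proof}
Define the rank of an interval $K\subseteq[g]$ as the rank of the composite of the
$\sigma_i$ with $i\in K$. A subinterval of $K$ has rank at least that of $K$. Start
with $K=[g]$ and cut it into $2D+1$ intervals of equal length. If one of them has
larger rank than $K$, take it as the new $K$ and repeat. Ranks lie between $0$ and
$k$, so this happens at most $k$ times, and by the choice of $g$ each cut is
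possible. We end with consecutive non-empty intervals $K_0,\dots,K_{2D}$ that all
have the same rank $r$ as their union.

Let $\tau_j$ and $\tau_j'$ be the composites over $K_j$ of the $\sigma_i$ and of the
$\sigma_i'$. They have the same flow $f_j$, whose image $I_j$ has $r$ elements. The
interval $K_{j-1}\cup K_j$ has rank at least $r$, and the image of its flow is
$f_j(I_{j-1})\subseteq I_j$. Hence $f_j$ is defined on all of $I_{j-1}$ and maps it
bijectively onto $I_j$.

We only use sets $J$ that are unions of some of $K_1,K_3,\dots,K_{2D-1}$. Just
after $\tau_{2j}$ has been applied, each register outside $I_{2j}$ holds a constant
of $\tau_{2j}$, which does not depend on $J$. The valuation at that time is thus
determined by the tuple $y\in M^r$ held in the registers of $I_{2j}$. For $j<D$,
apply $\tau_{2j+1}$ or $\tau_{2j+1}'$, and then $\tau_{2j+2}$. Since the flow maps
$I_{2j}$ bijectively onto $I_{2j+2}$, the registers of $I_{2j+2}$ then hold
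\[ (\lambda_1y_{\pi(1)}\mu_1,\dots,\lambda_ry_{\pi(r)}\mu_r). \]
Here the permutation $\pi$ and the elements $\lambda_i,\mu_i\in M$ depend only on
$j$ and on which of the two updates was chosen. The matrices $\rho(\lambda_i)$ and
$\rho(\mu_i)$ are invertible, so $Y\mapsto\rho(\lambda_i)Y\rho(\mu_i)$ is an
injective, hence bijective, linear map on $E$. The two choices therefore act on
$\varphi(y)$ by invertible linear maps $G_{j+1}$ and $G_{j+1}'$ of $E^{\otimes r}$.

Apply Lemma~\ref{lem:invertible} to these maps and to $\varphi(y)$, where $y$ is the
content of $I_0$ after $\tau_0$. This gives the desired linear relation for the
contents of $I_{2D}$ after $\tau_{2D}$. The valuation $x^J$ is obtained from these
contents by patterns that do not depend on $J$, so Lemma~\ref{lem:linear} carries
the relation over to the vectors $\varphi(x^J)$.
\end{proof}

\subsection{Covering a run}
\label{sec:exchange:runs}

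Until the end of Section~\ref{sec:learning}, fix a deterministic $k$-register
transducer $\A$ with $n$ states, recognizing $L$. For a word $w=a_1\cdots a_\ell$,
write $w_{ij}=a_{i+1}\cdots a_j$ and $s_j=s(w_{0j})$.

\begin{defi}[types]
\label{def:types}
Let $L(w)\neq\bot$. The \emph{types} of $w$ are
\begin{itemize}
\item the triples $(s_i,s_j,f_{ij})$ for $0\le i<j\le\ell$, where $f_{ij}$ is the
  flow of $\sigma_{s_i,w_{ij}}$;
\item the pairs $(s_j,I_j)$ for $0\le j\le\ell$, where $I_j$ is the set of indices
  of the variables in $p_{s_j,w_{j\ell}}$.
\end{itemize}
Words outside the domain of $L$ have no types. A set $W\subseteq A^*$ \emph{covers}
$w$ if every type of $w$ is a type of some word of $W$.
\end{defi}

There are at most $n^2(k+1)^k+n2^k$ types in total. They are used only in the
analysis, and the learner never computes them.

A \emph{piece} of $W$ is the empty word, a letter, or an infix of a word of $W$.
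Let $P_r(W)$ be the set of concatenations of at most $r$ pieces. It is closed under
prefixes.

\begin{prop}
\label{prop:cover}
Suppose that $L(w)\ne\bot$ and that $W$ covers $w=a_1\cdots a_\ell$. Then there are
non-empty sets $B_0,\dots,B_\ell\subseteq P_{2g-1}(W)$, each of size at most $D$,
such that
\begin{enumerate}
\item $B_0=\{e\}$, and $s(u)=s_j$ for all $u\in B_j$;
\item $\varphi(x(ua_{j+1}))\in\Span\{\varphi(x(u'))\mid u'\in B_{j+1}\}$ for all
  $j<\ell$ and $u\in B_j$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i<j$, call a piece a \emph{substitute} for $(i,j)$ if it leads from $s_i$ to
$s_j$ with an update of flow $f_{ij}$. Every pair $(i,j)$ has a substitute, because
$W$ covers $w$. A \emph{$j$-variant with $r$ pieces} is a word $z_1\cdots z_r$ such
that, for some $0=i_0<\dots<i_r=j$, each $z_h$ is a substitute for $(i_{h-1},i_h)$.
The only $0$-variant is $e$. Every $j$-variant $u$ satisfies $s(u)=s_j$, and
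$ua_{j+1}$ is then a $(j+1)$-variant. Let $Z_j$ be the span of the vectors
$\varphi(x(u))$ over all $j$-variants $u$. It is non-zero, since $w_{0j}$ is a
$j$-variant.

We claim that the $j$-variants with fewer than $2g$ pieces already span $Z_j$. Let
$u=z_1\cdots z_r$ be a $j$-variant with $r\ge2g$. For $h\in[g]$, choose a substitute
$z_h'$ for $(i_{2h-2},i_{2h})$. Since flows compose, the words $z_{2h-1}z_{2h}$ and
$z_h'$ both lead from $s_{i_{2h-2}}$ to $s_{i_{2h}}$ with the same flow. Apply
Lemma~\ref{lem:exchange} to their updates and the valuation $x(e)$, and then
Lemma~\ref{lem:linear} to the update of $z_{2g+1}\cdots z_r$. This writes
$\varphi(x(u))$ as a linear combination of vectors $\varphi(x(u'))$, where $u'$ is
$u$ with at least one block $z_{2h-1}z_{2h}$ replaced by $z_h'$. Each such $u'$ is a
$j$-variant with fewer than $r$ pieces. The claim follows by induction on $r$.

Now choose $B_j$ among the $j$-variants with fewer than $2g$ pieces so that its
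vectors form a basis of $Z_j$. Both conditions then hold.
\end{proof}

\section{Active learning of streaming transducers}
\label{sec:learning}

The learner knows $A$, $M$ and $k$, but nothing else about $\A$. As usual, it runs
in \emph{polynomial time} if, at every moment, the time used is polynomial in the
length $|\A|$ of the description of $\A$ and the length $m$ of the longest
counter-example received so far. We assume that the oracle writes $L(w)$ with
$O(|\A|(|w|+1))$ generators, as $\A$ itself does.

The algorithm keeps the set $W$ of all counter-examples, the set of prefixes
\[ P=P_{2g+1}(W), \]
and a set $T$ of tests. We describe the table built on $P$ and $T$, then the
hypothesis, and finally the main loop.

\subsection{The table}

A \emph{test} is a pair $t=(v,i)$, where $v\in A^*$ and $i$ is a position in a
$\delta\times\delta$ matrix. We view it as the function $t(u)=\rho(L(uv))_i$, which
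one membership query evaluates. For $a\in A$ let $at=(av,i)$, so that
$(at)(u)=t(ua)$. For any word $u$, put $\row(u)=(t(u))_{t\in T}\in\Q^T$.

\begin{defi}[saturation]
A set $T$ of tests is \emph{independent} on $P$ if the restrictions of its tests to
$P$ are linearly independent. It is \emph{saturated} on $P$ if, in addition, every
test $(e,i)$, and every test $at$ with $a\in A$ and $t\in T$, agrees on $P$ with a
linear combination of tests of $T$.
\end{defi}

Independence is preserved when $P$ grows. It is also preserved when we add to $T$ a
test that violates saturation.

\begin{lem}
\label{lem:table}
An independent set $T$ has at most $nD$ elements. If $T$ is saturated on $P$, there
are unique linear maps $H_a\colon\Q^T\to\Q^T$ and
$O\colon\Q^T\to\Q^{\delta\times\delta}$ such that, for all $u\in P$ and $a\in A$,
\[ H_a\row(u)=\row(ua)\qquad\text{and}\qquad O\row(u)=\rho(L(u)). \]
\end{lem}
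\begin{proof}
On the words $u$ that lead to a given state, every test is a linear form in
$\varphi(x(u))$, by Lemma~\ref{lem:linear}. All tests therefore lie in a space of
functions of dimension at most $nD$. The maps $H_a$ and $O$ exist by saturation.
They are unique because independence means that the rows of $P$ span $\Q^T$.
\end{proof}

These maps form a weighted automaton. Its vector after $w=a_1\cdots a_\ell$ is
$h(w)=H_{a_\ell}\cdots H_{a_1}\row(e)$. As $P$ is closed under prefixes, we have
$h(u)=\row(u)$ on $P$, and so
\begin{equation}
\label{eq:correct}
O\,h(u)=\rho(L(u))\qquad\text{for all }u\in P.
\end{equation}

\subsection{The hypothesis}

Let $T$ be saturated on $P$. Let $C\subseteq M$ consist of $\varepsilon$ and of the
lists that tameness provides for the elements $L(u)\ne\bot$ with $u\in P$. Thus $C$
contains every factor of each of these outputs. A \emph{guess} is a pair
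$(u,x)\in P\times C^k$. For a set $\Theta$ of guesses, put
\[ V_\Theta=\Span\{(\row(u),\varphi(x))\mid(u,x)\in\Theta\}
   \subseteq\Q^T\times E^{\otimes k}. \]

\begin{defi}[hypothesis]
\label{def:hypothesis}
The $k$-register transducer $\H(P,T)$ has
\begin{itemize}
\item as states, all non-empty sets $\Theta$ of at most $D$ guesses;
\item as initial pairs, all $(\{(e,x)\},x)$ with $x\in C^k$;
\item as transitions, all $(\Theta,a,\sigma,\Theta')$ such that $\sigma$ has its
  constants in $C$ and
  \[ (\row(ua),\varphi(\sigma(x)))\in V_{\Theta'}\qquad\text{for all }(u,x)\in\Theta; \]
\item as final pairs, all $(\Theta,p)$ such that $p$ has its constants in $C$ and
  $p(x)=L(u)$ for all $(u,x)\in\Theta$.
\end{itemize}
\end{defi}

\begin{lem}[soundness]
\label{lem:sound}
If an accepting run of $\H(P,T)$ on a word $w$ outputs $\mu$, then
$\rho(\mu)=O\,h(w)$. In particular, $\H(P,T)$ is functional.
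\end{lem}
\begin{proof}
Write $\hat\sigma$ and $\hat p$ for the linear maps that Lemma~\ref{lem:linear}
associates with an update $\sigma$ and a pattern $p$. We show by induction that if a
run on $w$ reaches $\Theta$ with valuation $y$, then
$(h(w),\varphi(y))\in V_\Theta$. This holds for the initial pairs. For a transition
$(\Theta,a,\sigma,\Theta')$, the map $H_a\times\hat\sigma$ sends each generator
$(\row(u),\varphi(x))$ of $V_\Theta$ to $(\row(ua),\varphi(\sigma(x)))$, which is in
$V_{\Theta'}$. It therefore sends all of $V_\Theta$ into $V_{\Theta'}$, which proves
the induction step.

If $(\Theta,p)$ is final, the linear map $(\xi,\eta)\mapsto O\xi-\hat p\eta$ vanishes
on the generators of $V_\Theta$. It thus vanishes at $(h(w),\varphi(y))$, that is,
$O\,h(w)=\rho(p(y))$. Functionality follows because $\rho$ is injective.
\end{proof}

\begin{lem}[completeness]
\label{lem:complete}
If $L(w)\ne\bot$ and $W$ covers $w$, then $\H(P,T)$ has an accepting run on $w$.
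\end{lem}
\begin{proof}
Let $w=a_1\cdots a_\ell$. Take $s_j$ and $I_j$ from Definition~\ref{def:types} and
$B_j$ from Proposition~\ref{prop:cover}. For a valuation $x$, write $x|_I$ for $x$
with its entries outside $I$ replaced by $\varepsilon$. We show that the sets
\[ \Theta_j=\{(u,x(u)|_{I_j})\mid u\in B_j\},\qquad 0\le j\le\ell, \]
are the states of an accepting run.

\emph{States.} Since $(s_j,I_j)$ is a type of a word of $W$, there is a piece $v_j$
such that $p_{s_j,v_j}$ is defined and its variables are those indexed by $I_j$. For
$u\in B_j$ we have $uv_j\in P$ and $L(uv_j)=p_{s_j,v_j}(x(u))$. The entries of
$x(u)$ indexed by $I_j$ are factors of this output, so they lie in $C$. Hence
$\Theta_j$ is a state, and $\Theta_0$ belongs to an initial pair.

\emph{Transitions.} Let $j<\ell$ and $a=a_{j+1}$, and let $\sigma$ be the update of
$\A$ from $s_j$ on $a$. Let $\sigma^\circ$ be $\sigma$ with $\sigma[i]$ replaced by
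$\varepsilon$ for all $i\notin I_{j+1}$. By definition, $I_j$ indexes exactly the
variables that occur in the patterns $\sigma[i]$ with $i\in I_{j+1}$. So, for
$u\in B_j$,
\[ \sigma^\circ(x(u)|_{I_j})=x(ua)|_{I_{j+1}}. \]
For $i\in I_{j+1}$, each constant of $\sigma[i]$ is a factor of $x(ua)_i$, hence of
$L(uav_{j+1})$. Since $uav_{j+1}\in P$, the constants of $\sigma^\circ$ lie in $C$.

Among the words $u'$ with $s(u')=s_{j+1}$, the vector
$(\row(u'),\varphi(x(u')|_{I_{j+1}}))$ is a linear function of $\varphi(x(u'))$, by
Lemma~\ref{lem:linear}. Applying this function to Proposition~\ref{prop:cover}(2)
gives
\[ (\row(ua),\varphi(x(ua)|_{I_{j+1}}))\in V_{\Theta_{j+1}}
   \qquad\text{for all }u\in B_j. \]
Thus $(\Theta_j,a,\sigma^\circ,\Theta_{j+1})$ is a transition.

\emph{Acceptance.} Let $p$ be the final pattern of $s_\ell$. Its variables are
indexed by $I_\ell$, so $p(x(u)|_{I_\ell})=L(u)$ for $u\in B_\ell$. Its constants
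are factors of $L(u)$ and therefore lie in $C$. Hence $(\Theta_\ell,p)$ is final.
\end{proof}

\subsection{The algorithm}

The algorithm starts with $W=T=\varnothing$. In each round it adds violating tests
to $T$ until $T$ is saturated on $P=P_{2g+1}(W)$, submits $\H(P,T)$, and adds the
counter-example to $W$. It is written out as Algorithm~\ref{alg:main} in the
appendix.

\begin{thm}
\label{thm:main}
Fix a tame monoid $M$ and an integer $k\ge1$. If $L$ is recognized by a
deterministic $k$-register transducer $\A$ with $n$ states, then
Algorithm~\ref{alg:main} returns a transducer recognizing $L$ after at most
\[ n^2(k+1)^k+n(2^k+d^k)+1 \]
equivalence queries. All its hypotheses are functional $k$-register transducers.
Its running time, and hence its number of membership queries, is polynomial in
$|\A|$ and the length $m$ of the longest counter-example.
\end{thm}
\begin{proof}
Saturation terminates by Lemma~\ref{lem:table}, and the hypotheses are functional
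by Lemma~\ref{lem:sound}. Suppose that $\H(P,T)$ is rejected with counter-example
$w$. We show that either $T$ grows in the next round, or $w$ has a type that no
earlier counter-example has.

Assume that $T$ does not grow. It is then saturated on $P'=P_{2g+1}(W\cup\{w\})$.
The maps $H_a$ and $O$ for $P'$ satisfy the equations of Lemma~\ref{lem:table} on
$P\subseteq P'$, so by uniqueness they are the maps for $P$. As $w\in P'$,
equation~\eqref{eq:correct} gives $O\,h(w)=\rho(L(w))$. By Lemma~\ref{lem:sound},
every accepting run of $\H(P,T)$ on $w$ outputs $L(w)$, and there is none if
$L(w)=\bot$. Since $w$ is a counter-example, it follows that $L(w)\ne\bot$ and that
$w$ has no accepting run. By Lemma~\ref{lem:complete}, $W$ does not cover $w$.

The set $T$ grows at most $nD=nd^k$ times, and there are at most $n^2(k+1)^k+n2^k$
types. This bounds the number of rounds.

It remains to bound the cost of a round. The numbers $D$ and $g$ are constants, and
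\[ |P|\le\bigl(1+|A|+|W|(m+1)^2\bigr)^{2g+1}. \]
The words of $P$ have length $O(m+1)$. Each new test has the empty word or extends
an earlier test by one letter, so the words in $T$ have length less than $nD$. The
values of all the tests involved in saturation are thus found with polynomially
many queries, and they are rationals of polynomial bit length. By tameness, $C$ is
computed in polynomial time. There are at most $(|P|\,|C|^k)^D$ states, and
$O(|C|^{2k})$ updates and patterns with constants in $C$. Each condition in the
definitions of saturation and of $\H(P,T)$ is decided by Gaussian elimination or by
comparing matrices.
\end{proof}

\begin{rem}
The theorem has three direct consequences.
\begin{itemize}
\item The learner need not know $k$. Run one copy of the algorithm for each $k$,
  giving the $k$-th copy a fraction $2^{-k}$ of the time. This single learner
  identifies every regular function, in time polynomial for each fixed number of
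  registers of the target.
\item A hypothesis is evaluated on a word in polynomial time by finding any
  accepting run. The standard simulation of equivalence queries by random examples
  \cite{Ang88} therefore gives polynomial-time PAC learning with membership
  queries.
\item Over a free monoid, each hypothesis can be determinized \cite{AD11} before it
  is submitted. The numbers of queries are unchanged, but the bounds on time and on
  registers are lost.
\end{itemize}
\end{rem}

\section{A lower bound for deterministic hypotheses}
\label{sec:lower}

We now show that hypotheses cannot be required both to be deterministic and to use
no more registers than the target. The targets below start with one register too
few for a final task. They get $N$ chances to free a register, and at each chance
they succeed on two out of three input letters, which they choose in advance. They
can thus complete the task on all sequences of $N$ such letters but one, and the
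learner has to find that one.

Let $A=\{0,1,\#_1,\#_2,\#_3,?_1,\dots,?_6\}$, and let $M$ be the free monoid on
$\{0,1\}\times[6]\times\mathbb{Z}/2\mathbb{Z}$. We call the last two components of
an output letter its \emph{color} and its \emph{parity}. For $z\in\{0,1\}^*$, let
$z^{c,j}$ be the copy of $z$ with color $c$ and parity $j\bmod2$. Fix $N\ge1$. On the
words
\begin{equation}
\label{eq:words}
w=z_0\,\#_{b_0}\,z_1\,\#_{b_1}\cdots z_j\,\#_{b_j}\,z_{j+1}\,?_c
\qquad(0\le j\le N+1,\ z_i\in\{0,1\}^*)
\end{equation}
define
\[
F(w)=\begin{cases}
z_0^{c,0}&\text{if }j=0\text{ and }c\le3,\\
z_j^{b_j,j}\,z_j^{c,j}&\text{if }1\le j\le N,\ c\le3\text{ and }c\ne b_j,\\
z_{N+1}^{c,N+1}&\text{if }j=N+1.
\end{cases}
\]
In all other cases, and on all other words, $F$ is undefined. For $\pi\in[3]^N$, let
$F_\pi$ agree with $F$ except that it is undefined on the words \eqref{eq:words} with
$j=N+1$ and $b_1\cdots b_N=\pi$.

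\begin{lem}
\label{lem:targets}
Each $F_\pi$ is recognized by a deterministic $8$-register transducer with $O(N)$
states and constants of length at most $1$.
\end{lem}
\begin{proof}
While the transducer reads $z_j$, some \emph{new} registers collect colored copies
of $z_j$, and some \emph{old} registers keep what is needed to answer $?_c$ about
$z_{j-1}$. At the next symbol $\#_{b_j}$ the old contents are discarded, and the new
ones are recombined and become old. For $z_0$ we collect and keep one copy of each
of the colors $1,2,3$.

For $1\le j\le N+1$, call block $j$ \emph{heavy} if
$b_1\cdots b_{j-1}=\pi_1\cdots\pi_{j-1}$, and \emph{light} otherwise. We maintain
that a heavy block has three old registers and a light block has two. This holds for
$j=1$. Let $1\le j\le N$. In a light block, six new registers collect two copies of
each of the colors $1,2,3$. In a heavy block, five new registers collect one copy of
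color $\pi_j$ and two copies of each of the other two colors. On reading $\#_{b_j}$
there are two cases.
\begin{itemize}
\item If there are two copies of color $b_j$, then block $j+1$ is light. We build
  the two possible answers $z_j^{b_j,j}z_j^{c,j}$ and keep only these.
\item Otherwise block $j$ is heavy and $b_j=\pi_j$, so block $j+1$ is heavy. We keep
  one copy of each color, from which either answer can be assembled.
\end{itemize}
If block $N+1$ is light, its six new registers collect the six colors, and all are
kept. If it is heavy, $F_\pi$ requires nothing about $z_{N+1}$. Nothing is collected
from $z_{N+2}$.

The state records the number of the current block, whether it is heavy, the last
symbol $\#_b$, and the symbol $?_c$ once it is read. Ill-formed inputs lead to a
sink.
\end{proof}

\begin{lem}
\label{lem:no-machine}
Every deterministic $8$-register transducer with $q$ states disagrees with $F$ on
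some word of length $O(N(N+\log q))$.
\end{lem}
\begin{proof}
Let $\ell$ be least such that $2^\ell>12(N+2)3^{N+2}q$. We first choose blocks
$z_0,\dots,z_{N+2}\in\{0,1\}^\ell$ that the transducer cannot remember in its state.

Draw the blocks independently and uniformly. Fix $j$, $b_0,\dots,b_j$ and $c$ such
that $F$ is defined on the word $w$ of \eqref{eq:words}, and fix a color $c_0$ that
occurs in $F(w)$. There are at most $12(N+2)3^{N+2}$ such choices. Write $w=uv$ with
$v=\#_{b_j}z_{j+1}?_c$. Call the choice \emph{bad} if $p_{s(u),v}$ is defined and the
letters of color $c_0$ in its constants spell $z_j^{c_0,j}$. Once all blocks other
than $z_j$ are fixed, $v$ is fixed, so there are at most $q$ possibilities for
$p_{s(u),v}$. Hence at most $q$ values of $z_j$ make the choice bad. By the union
bound, there are blocks for which no choice is bad. We fix them.

Assume, for a contradiction, that the transducer agrees with $F$ on all words
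\eqref{eq:words} built from these blocks. They have length at most $(N+3)(\ell+1)$.
Say that a register, at some time, \emph{reaches} the output if its variable occurs
in the pattern for the rest of the input. Its content is then an infix of the
output. Since no choice is bad, we have the following.
\begin{quote}
$(*)$ For each such $w$ in the domain of $F$ and each color occurring in $F(w)$, some
register that contains a letter of this color just after $z_j$ reaches the output.
\end{quote}
Just after $z_{j+1}$, the content of that register is part of a register that also
reaches the output.

Call a register a \emph{$j$-register}, at some time, if its content is non-empty and
all its letters have parity $j\bmod2$. We choose $b_0,\dots,b_N$ inductively so that
there are at least three $j$-registers just after $z_{j+1}$.

Take $b_0=1$. By $(*)$, for each $c\le3$ some register holds a non-empty infix of
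$z_0^{c,0}$ after $z_1$. These are three different $0$-registers.

Let $1\le j\le N$. Just after $z_j$ there are at least three $(j-1)$-registers, hence
at most five $j$-registers. So there is a color $b\in[3]$ such that at most one of
these $j$-registers begins with a letter of color $b$. Put $b_j=b$, let $c$ and $c'$
be the other two colors of $[3]$, and let
\[ \omega=z_j^{b,j}z_j^{c,j}\qquad\text{and}\qquad\omega'=z_j^{b,j}z_j^{c',j} \]
be the answers to $?_c$ and $?_{c'}$. By $(*)$, just after $z_{j+1}$ some
$j$-register $X$ contains color $c$ and reaches $\omega$, and some $j$-register $X'$
contains color $c'$ and reaches $\omega'$. Because of these colors, $X$ does not
reach $\omega'$ and $X'$ does not reach $\omega$. In particular $X\ne X'$.

Suppose that there is no third $j$-register at that time. By $(*)$, just after $z_j$
some register $Y$ contains color $b$ and reaches $\omega$. After $z_{j+1}$ its content
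is part of a $j$-register that reaches $\omega$, which can only be $X$. In the same
way, some register $Y'$ contains color $b$ after $z_j$, reaches $\omega'$, and flows
into $X'$. Updates do not duplicate registers, so $Y\ne Y'$. But an infix of $\omega$
or $\omega'$ that contains color $b$ begins with color $b$. Thus $Y$ and $Y'$ are two
$j$-registers beginning with color $b$, contrary to the choice of $b$. This completes
the induction.

Just after $z_{N+1}$ there are now at least three $N$-registers. By $(*)$ with
$b_{N+1}=1$ and $c=1,\dots,6$, there are also six $(N+1)$-registers at that time, one
of each color. This makes nine registers, a contradiction.
\end{proof}

The last step is the adversary argument of Angluin \cite{Ang88}.

\begin{thm}
\label{thm:lower}
Consider an algorithm that learns the functions of deterministic $8$-register
transducers over the alphabets above, and whose hypotheses are deterministic
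$8$-register transducers of any size. For every $N$, it can be forced to make at
least $3^N$ queries on a target with $O(N)$ states. Moreover, it does not run in time
polynomial in the size of the target and the length of the longest counter-example.
\end{thm}
\begin{proof}
Answer membership queries according to $F$, and answer each equivalence query with
the word given by Lemma~\ref{lem:no-machine}. Each answer concerns a single word,
and on any word at most one of the $3^N$ functions $F_\pi$ differs from $F$. The
first $3^N-1$ answers are therefore all correct for some $F_\pi$, and none of them
ends the interaction. By Lemma~\ref{lem:targets}, $F_\pi$ is a target with $O(N)$
states and of size polynomial in $N$.

If the algorithm ran in polynomial time, each of its hypotheses in this interaction
would have $(N+m)^{O(1)}$ states. Lemma~\ref{lem:no-machine} would give
$m=O(N(N+\log(N+m)))$, hence $m=O(N^2)$. The algorithm would then make $3^N-1$
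queries in time polynomial in $N$, which is impossible for large $N$.
\end{proof}

\section{Summary and future work}

We showed that regular functions can be learned in polynomial time from their
input--output behavior alone, for each fixed number of registers and over every tame
output monoid. No minimal transducer is needed: the learner keeps all guesses about
the registers in one nondeterministic hypothesis. We also showed that deterministic
hypotheses with the same number of registers can cost exponentially many queries.

The algorithm is not practical. The proof of Theorem~\ref{thm:main} gives a
polynomial of degree $2^{O(k^2)}$, and we do not know whether the degree can be made
independent of $k$. The size of the hypotheses depends on the length of the
counter-examples, and we have not shown that a rejected hypothesis always has a
counter-example of length polynomial in $|\A|$. Our bounds also refer to
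deterministic streaming transducers, which can be exponentially larger than two-way
transducers for the same function.

Two further questions remain. The first is whether polynomial time is possible with
deterministic hypotheses that may use more registers than the target, which
Theorem~\ref{thm:lower} does not exclude. The second concerns outputs in infinite
groups. Section~\ref{sec:exchange} applies to every group of rational matrices, but
register contents can then no longer be found by listing the factors of an output.

\appendix
\section{The learning algorithm}

\begin{algorithm}[H]
\caption{Learning a $k$-register transducer, where $D=d^k$ and $g=(2D+1)^{k+1}$}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $\Eval$ and $\Equiv$ for $L$
\ENSURE a functional $k$-register transducer recognizing $L$
\STATE $W:=\varnothing$; $T:=\varnothing$
\LOOP
  \STATE $P:=P_{2g+1}(W)$
  \WHILE{some test $(e,i)$, or $at$ with $a\in A$ and $t\in T$, is not on $P$ a
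    linear combination of the tests of $T$}
    \STATE add this test to $T$
  \ENDWHILE
  \STATE build $\H(P,T)$ as in Definition~\ref{def:hypothesis}
  \IF{$\Equiv(\H(P,T))$ returns a counter-example $w$}
    \STATE add $w$ to $W$
  \ELSE
    \RETURN $\H(P,T)$
  \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\end{document}
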